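\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remar}[theorem]{Remark}
\newenvironment{remark}{\begin{remar}\rm}{\end{remar}}
\newenvironment{proof}{\noindent Proof:\ \ }{\hfill$\Box$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\supp}{\mathop{\rm support}}
\newcommand{\Aut}{\mathop{\rm Aut}}
\newcommand{\dcl}{\mathop{\rm dcl}}
\newcommand{\sn}{\par\smallskip\noindent}

\begin{document}
\title{Real Closed Fields which Determine\\ the Growth of their Exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In [K--S], a single real closed field was endowed with $2^{\kappa}$ exponentials of pairwise distinct growth rates. We show that, on the contrary, the growth rate can be an invariant of the ordered field. Every model of real exponentiation has an elementary extension on which all exponentials have the same growth rate, and every non-empty chain occurs as such a unique growth rate. Some real closed fields have exponentials, but none that satisfies the growth axioms. The method is to let the bound on the supports of power series vary with the scale. We also construct models on which we describe all exponentials. Their value groups do not have the lifting property, which answers a question of S.~Kuhlmann. Finally, if $\kappa=\kappa^{<\kappa}>\aleph_0$, some field of cardinality $\kappa$ carries exactly two models of real exponentiation up to isomorphism.
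\end{abstract}

\section{Introduction.}
By Wilkie's theorem [W], the theory $T_{\exp}$ of the real exponential field is model complete and o-minimal. Its non-archimedean models are hard to describe, since a full field of generalized power series $\R((G))$, $G\ne 0$, has no exponential [K--K--S]. One would like to know what the ordered field underlying such a model says about the exponential.
\sn
The known results suggest that it says very little. F.-V.~and S.~Kuhlmann observed that the exponential rank is in general not determined by the field [K--K]. Answering a question of Marker, Kuhlmann and Shelah [K--S] obtained $2^{\kappa}$ growth rates on one field of $\kappa$-bounded power series. On a countable exponential field, every group exponential of the value group is induced by an exponential ([K], [Kr]). On the $\kappa$-bounded omega-fields of [B--K--M--M], the exponential can be adjusted so as to satisfy the growth axioms. In all these cases the freedom comes from lifting automorphisms of a chain to automorphisms of an ordered group. This leaves three questions.
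\begin{enumerate}
\item Can a non-archimedean field determine the growth rate of its exponentials, and which growth rates can be forced in this way?
\item If a real closed field has an exponential, does it have one satisfying the growth axioms?
\item Does the value group of every exponential field have the lifting property? This was asked by S.~Kuhlmann, see [Kr, Question 1.3]. (A Hahn group without this property is given in [K--Se], but it is not such a value group.)
\end{enumerate}
We answer all three. {\it Every} growth rate can be forced, and every model of $T_{\exp}$ has an elementary extension whose growth rate is determined by the field (Theorem \ref{unique}). The second question has a negative answer (Theorem \ref{slow}). For both results we replace the single bound $\kappa$ of [K--S] by a family of bounds, one for each scale of the value group. The bounds can be read off from the ordered additive group, so that no exponential can move the scales.
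\sn
We then ask how much more the field can know. In every ordered field there are automorphisms of the ordered additive group which are piecewise multiplications by scalars, and these can be composed with any exponential. We show that every o-minimal field of cardinality $<2^{\aleph_0}$ in a countable language has an elementary extension with no other such automorphisms (Theorem \ref{scalar}). For $T_{\exp}$ this gives a description of all exponentials on the resulting field, and a negative answer to the third question (Theorem \ref{all}). Lastly, if $\kappa=\kappa^{<\kappa}>\aleph_0$, we find a field of cardinality $\kappa$ with exactly two expansions to a model of $T_{\exp}$, up to isomorphism (Theorem \ref{two}). We do not determine the number of such expansions for an arbitrary field.
\sn
Our iteration and our formula for the logarithm are adapted from [K--S]. Fields of series with supports in a prescribed ideal go back to Rayner [R], and were used to construct exponentials in [B--F]. Destroying unwanted maps by adjoining limits is a classical idea, see Corner [C] for abelian groups and Shelah [S] for ordered fields. For the omission of cuts in o-minimal structures, see [M] and [M--S].
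\sn
The paper is organized as follows. Section 2 fixes the notation. Section 3 contains the Main Lemma, which recovers the scales from the additive group. The chains to which it applies are built in Section 4, and the models in Section 5. In Section 6 we compute their growth rates. Sections 7 and 8 treat fields with few additive automorphisms, and Section 9 the field with two exponentials.

\section{Preliminaries}
We mostly use the notation of [K--S]. In an ordered abelian group, $x\ll y$ means that $n|x|<|y|$ for all $n\in\N$, and $x=O(y)$ means that $|x|\leq n|y|$ for some $n\in\N$. Let $K$ be a non-archimedean ordered field, with natural valuation $v$, valuation ring $R_v$, valuation ideal $I_v$ and value group $G$.
\sn
An {\bf exponential} is an isomorphism $(K,+,<)\to(K^{>0},\cdot,<)$, and its inverse is a {\bf logarithm}. Unless we say otherwise, these are {\bf $v$-compatible}: $\exp(R_v)$ is the group of positive units of $R_v$. A {\bf (GA)-logarithm} is one with $v(a)<v(\log a)$ for all positive infinite $a$. For such a logarithm, two positive infinite elements $a,a'$ are {\bf log-equivalent} if $\log_n a\leq a'$ and $\log_n a'\leq a$ for some $n$, where $\log_n$ is the $n$-th iterate. The classes are convex, and we order them by the values of their elements. The resulting order type is the {\bf logarithmic rank}, or growth rate.
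\sn
An automorphism $\sigma$ of a chain $\Lambda$ is {\bf increasing} if $\sigma(\lambda)>\lambda$ for all $\lambda$. We then write $\lambda\sim_\sigma\lambda'$ if $\sigma^n(\lambda)\geq\lambda'$ and $\sigma^n(\lambda')\geq\lambda$ for some $n$. The order type of $\Lambda/{\sim_\sigma}$ is the {\bf rank} of $(\Lambda,\sigma)$.
\sn
Every $\varphi\in\Aut(K,+,<)$ is $\Q$-linear, and induces an automorphism $\tilde\varphi$ of the {\it chain} $G$ by $\tilde\varphi(v(x))=v(\varphi(x))$. Any two logarithms on $K$, $v$-compatible or not, are related by
\begin{equation}\label{torsor}
\log'=\varphi\circ\log\quad\mbox{for some }\varphi\in\Aut(K,+,<).
\end{equation}
If both are $v$-compatible, then $\varphi(R_v)=R_v$, that is, $\tilde\varphi(0)=0$.
\sn
For a chain $\Gamma$, the {\bf Hahn group} $\R^\Gamma$ consists of the sums $g=\sum g_\gamma1_\gamma$ with well-ordered support, ordered lexicographically. If $\Gamma\subset\Gamma'$, we regard $\R^\Gamma$ as a subgroup of $\R^{\Gamma'}$. We write $T_{\rm an}$ and $T_{\rm an,exp}$ for the theories of the reals with restricted analytic functions, without and with exponentiation. Both are model complete. The following consequence of [D--M--M] is stated in [B--K--M--M, Section 2].

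\begin{fact}\label{an}
Let $G$ be divisible. Let $K$ be a truncation closed subfield of $\R((G))$ which contains $\R$ and all monomials $t^g$, and is closed under substituting infinitesimals into real formal power series in finitely many variables. Then $K$ is a model of $T_{\rm an}$, and
\begin{equation}\label{units}
\log(r(1+\varepsilon))=\log r+\sum_{i\geq1}(-1)^{i-1}\frac{\varepsilon^i}{i}\qquad(r\in\R^{>0},\ \varepsilon\in I_v)
\end{equation}
is an isomorphism from the positive units onto $R_v$. A (GA)-logarithm which extends (\ref{units}), and maps the monomials onto the series in $K$ with negative exponents, makes $K$ a model of $T_{\rm an,exp}$.
\end{fact}

\section{The Main Lemma.}
Let $\beta:\Gamma\to\Lambda$ be a weakly increasing surjection of non-empty chains. Its fibres are the {\bf blocks} of $\Gamma$. For $0\ne g\in\R^\Gamma$, put $\beta(g):=\beta(\min\supp g)$. Thus
\begin{equation}\label{mono}
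0<|g|\leq|g'|\ \Longrightarrow\ \beta(g)\geq\beta(g').
\end{equation}
Fix an {\it injective} map $\mu$ from $\Lambda$ to the regular uncountable cardinals. Fix also a regular cardinal $\kappa$ greater than $|\Lambda|$ and all $\mu(\lambda)$.
\sn
A {\bf $\lambda$-sequence} is a strictly increasing sequence $(a_i)_{i<\mu(\lambda)}$ in $\R^\Gamma$ such that $\beta(a_j-a_i)=\lambda$ for all $i<j$. A subset of $\R^\Gamma$ is {\bf admissible} if it is well-ordered and contains no $\lambda$-sequence, for any $\lambda\in\Lambda$.

\begin{lemma}\label{adm}
(i) Subsets of admissible sets are admissible. A well-ordered set which is a countable union of admissible sets is admissible.
\sn
(ii) If $A$ and $B$ are admissible, then so is $A+B$.
\sn
(iii) Admissible sets have cardinality $<\kappa$.
\end{lemma}
\begin{proof}
(i) holds because a cofinal subsequence of a $\lambda$-sequence is a $\lambda$-sequence, and $\mu(\lambda)$ is regular and uncountable.
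\sn
(ii) The set $A+B$ is well-ordered. Suppose that $(a_i+b_i)_{i<\mu(\lambda)}$ is a $\lambda$-sequence, with $a_i\in A$ and $b_i\in B$. A sequence of regular length in a well-ordered set has a weakly increasing cofinal subsequence. So we may assume that $(a_i)$ and $(b_i)$ are weakly increasing. By (\ref{mono}), all their non-zero differences have $\beta\geq\lambda$. Let $\Delta$ be the convex subgroup consisting of $0$ and all $g$ with $\beta(g)>\lambda$. The $a_i+b_i$ are pairwise incongruent modulo $\Delta$, so one of $(a_i)$, $(b_i)$ meets $\mu(\lambda)$ cosets of $\Delta$. One term from each of these cosets gives a $\lambda$-sequence in $A$ or in $B$, a contradiction.
\sn
(iii) Let $(a_i)_{i<\kappa}$ be strictly increasing. For fixed $i$, the map $j\mapsto\beta(a_j-a_i)$ is weakly decreasing for $j>i$. As $|\Lambda|<\kappa$ and $\kappa$ is regular, it is eventually constant, say with value $\lambda_i$. Some $\lambda$ equals $\lambda_i$ for $\kappa$ many $i$. A sufficiently sparse subsequence of these terms contains a $\lambda$-sequence.
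\end{proof}
For a divisible subgroup $G$ of $\R^\Gamma$, we define the {\bf $\mu$-bounded power series field}
\[\R((G))_\mu:=\{s\in\R((G))\mid \supp s\mbox{ is admissible}\}.\]
If $A\subset G^{>0}$ is admissible, then the monoid generated by $A$ is well-ordered by Neumann's Lemma, and so admissible by Lemma \ref{adm}. It follows that $\R((G))_\mu$ is a field which satisfies the hypotheses of Fact \ref{an}.
\sn
We call $\Gamma$ {\bf padded} if every block has a cofinal subset of order type $\kappa$.

\begin{lemma}[Main Lemma]\label{main}
Let $\Gamma$ be padded, let $G$ be a divisible subgroup of $\R^\Gamma$ containing all $1_\gamma$, and set $K:=\R((G))_\mu$. Then for every $\varphi\in\Aut(K,+,<)$,
\[\beta(\tilde\varphi(g')-\tilde\varphi(g))=\beta(g'-g)\qquad\mbox{for all }g<g'\mbox{ in }G.\]
\end{lemma}
\begin{proof}
We first show that $\tilde\varphi$ preserves admissibility. (We do not assume that $\varphi$ commutes with infinite sums.) Let $A\subset G$ be admissible, with increasing enumeration $(g_i)$. We choose $r_i\in\{0,1\}$ by induction, writing $s_i:=\sum_{j<i}r_jt^{g_j}\in K$. Put $r_i=1$ if $\tilde\varphi(g_i)\notin\supp\varphi(s_i)$, and $r_i=0$ otherwise. Since $\varphi(t^{g_i})$ has value $\tilde\varphi(g_i)$, in both cases $\tilde\varphi(g_i)\in\supp\varphi(s_{i+1})$. Let $s:=\sum r_it^{g_i}\in K$. Then $v(s-s_{i+1})>g_i$, so
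\[v(\varphi(s)-\varphi(s_{i+1}))>\tilde\varphi(g_i).\]
Hence $\tilde\varphi(A)\subset\supp\varphi(s)$, and $\tilde\varphi(A)$ is admissible. The same applies to $\varphi^{-1}$.
\sn
Call a subset of $G$ {\bf critical} if its order type is a regular cardinal, it is not admissible, and all its proper initial segments are admissible. Let $S(g,g')$ be the set of order types of critical subsets of the interval $[g,g']$. By what we have just proved, $S(g,g')=S(\tilde\varphi(g),\tilde\varphi(g'))$. As $\mu$ is injective, it now suffices to show that
\begin{equation}\label{spec}
S(g,g')=\{\mu(\lambda)\mid\lambda\geq\beta(g'-g)\}.
\end{equation}
A critical subset of $[g,g']$ contains a $\lambda$-sequence for some $\lambda$. This sequence is cofinal in it, so its order type is $\mu(\lambda)$. Moreover, $\lambda\geq\beta(g'-g)$ by (\ref{mono}).

Conversely, let $\lambda\geq\beta(g'-g)$. As $\Gamma$ is padded, the block of $\lambda$ contains a strictly increasing sequence $(\gamma_i)_{i<\mu(\lambda)}$ above $\min\supp(g'-g)$. The elements $g'-1_{\gamma_i}$ form a $\lambda$-sequence in $[g,g']$. Its proper initial segments contain no $\lambda$-sequence because they are too short, and no $\lambda'$-sequence with $\lambda'\neq\lambda$ because all differences have $\beta=\lambda$. So it is critical.
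\end{proof}

\section{The $\mu$-bounded iterated lexicographic power.}
A {\bf datum} consists of a weakly increasing surjection $\beta:\Gamma_0\to\Lambda$ of non-empty chains, an automorphism $\sigma$ of $\Lambda$, and an embedding of chains $\iota_0:\Gamma_0\to(\R^{\Gamma_0})^{<0}$ such that
\begin{equation}\label{shift}
\beta(\iota_0(\gamma))=\sigma(\beta(\gamma))\qquad\mbox{for all }\gamma\in\Gamma_0.
\end{equation}
Every pair $(\Lambda,\sigma)$ gives a {\bf standard datum}, with $\Gamma_0=\Lambda$, $\beta={\rm id}$ and $\iota_0(\lambda)=-1_{\sigma(\lambda)}$.
\sn
Given a datum, we choose $\mu$ and $\kappa$ as in Section 3, with $\mu(\lambda)>|\Gamma_0|$ for all $\lambda$. Then all well-ordered sets of cardinality $\leq|\Gamma_0|$ are admissible.

\begin{proposition}\label{iter}
There is a padded chain $\Gamma\supset\Gamma_0$, with an extension $\beta:\Gamma\to\Lambda$, and an embedding $\iota:\Gamma\to\R^\Gamma$ extending $\iota_0$, such that (\ref{shift}) holds for $\iota$ on $\Gamma$, and $\iota$ maps $\Gamma$ onto the negative cone of the divisible group
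\[G:=\{g\in\R^\Gamma\mid\iota(\supp g)\mbox{ is admissible}\}.\]
\end{proposition}
\begin{proof}
We construct an increasing sequence of data $(\Gamma_\alpha,\beta,\sigma,\iota_\alpha)$, $1\leq\alpha\leq\kappa$. We put
\[G_\alpha:=\{g\in\R^{\Gamma_\alpha}\mid\iota_\alpha(\supp g)\mbox{ is admissible}\},\]
and ensure that $\iota_\alpha(\Gamma_\alpha)\subset G_\alpha$. Each $G_\alpha$ is an $\R$-vector space containing all $1_\gamma$ with $\gamma\in\Gamma_\alpha$. Admissibility of a set does not change when the chain is enlarged, so the $G_\alpha$ increase.
\sn
To obtain $\Gamma_1$, append to the block of each $\lambda$ a copy $\{(\lambda,i)\mid i<\kappa\}$ of $\kappa$, and set
\[\beta(\lambda,i):=\lambda,\qquad\iota_1(\lambda,i):=-1_{(\sigma(\lambda),i)}.\]
If $\gamma\in\Gamma_0$, then $\min\supp\iota_0(\gamma)$ is an element of $\Gamma_0$ in the block of $\sigma(\beta(\gamma))$. So $\iota_0(\gamma)<\iota_1(\lambda,i)$ if $\beta(\gamma)\leq\lambda$, and $\iota_0(\gamma)>\iota_1(\lambda,i)$ otherwise. Thus $\iota_1$ is an embedding. Its image lies in $G_1$ by the choice of $\mu$.
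\sn
For $\alpha\geq1$, let $\Gamma_{\alpha+1}\supset\Gamma_\alpha$ be a chain with an isomorphism $\iota_{\alpha+1}$ onto $G_\alpha^{<0}$ extending $\iota_\alpha$. Extend $\beta$ by $\beta(\gamma):=\sigma^{-1}(\beta(\iota_{\alpha+1}(\gamma)))$. This agrees with $\beta$ on $\Gamma_\alpha$ by (\ref{shift}), and is weakly increasing by (\ref{mono}). At limit ordinals, take the unions of the chains and of the maps.
\sn
Set $\Gamma:=\Gamma_\kappa$ and $\iota:=\iota_\kappa$, so that $G=G_\kappa$. By Lemma \ref{adm}(iii), the support of any $g\in G$ has cardinality $<\kappa$, and hence lies in some $\Gamma_\alpha$ with $\alpha<\kappa$. Therefore $G=\bigcup_{\alpha<\kappa}G_\alpha$, and $\iota(\Gamma)=G^{<0}$.
\sn
It remains to see that $\Gamma$ is padded. We show by induction on $\alpha$ that every $\gamma\in\Gamma_\alpha$ lies below some $(\beta(\gamma),i)$. This is clear for $\alpha=1$ and at limits. Let $\gamma\in\Gamma_{\alpha+1}$ and $\lambda=\beta(\gamma)$. Then $\min\supp\iota(\gamma)$ lies in $\Gamma_\alpha$ and in the block of $\sigma(\lambda)$, so it is smaller than some $(\sigma(\lambda),i)$. Hence $\iota(\gamma)<-1_{(\sigma(\lambda),i)}=\iota(\lambda,i)$, that is, $\gamma<(\lambda,i)$.
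\end{proof}

\section{$\mu$-bounded models.}
\begin{theorem}\label{model}
Given a datum, let $\Gamma$, $\iota$ and $G$ be as in Proposition \ref{iter}, and set $K:=\R((G))_\mu$. Then
\begin{equation}\label{logall}
\log(t^gr(1+\varepsilon)):=-\sum_{\gamma\in\Gamma}g_\gamma t^{\iota(\gamma)}+\log r+\sum_{i\geq1}(-1)^{i-1}\frac{\varepsilon^i}{i}
\end{equation}
defines a logarithm on $K$. Moreover, \underline{every} logarithm $\log'$ on $K$ satisfies
\begin{equation}\label{pinned}
\beta(v(\log'a))=\sigma(\beta(v(a)))\qquad\mbox{for all positive infinite }a.
\end{equation}
If $\sigma$ is increasing, then (\ref{logall}) makes $K$ a model of $T_{\rm an,exp}$. In that case every logarithm on $K$ is a (GA)-logarithm, all of them have the same log-equivalence classes, and their logarithmic rank is the rank of $(\Lambda,\sigma)$.
\end{theorem}
\begin{proof}
By the definition of $G$, and since $\iota(\Gamma)=G^{<0}$, the map $g\mapsto\sum g_\gamma t^{\iota(\gamma)}$ is an isomorphism of ordered groups from $G$ onto the group of series in $K$ with negative exponents. This group is a complement to $R_v$, and the monomials form a complement to the positive units. So by Fact \ref{an}, (\ref{logall}) is a logarithm.

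If $a$ is positive infinite, then $v(\log a)=\iota(\min\supp v(a))$. Hence (\ref{pinned}) holds for $\log$, by (\ref{shift}). For $\log'$, take $\varphi$ as in (\ref{torsor}). Then $v(\log'a)=\tilde\varphi(v(\log a))$ and $\tilde\varphi(0)=0$. The Main Lemma, applied to the pair $v(\log a)<0$, gives (\ref{pinned}).
\sn
Now let $\sigma$ be increasing. By (\ref{pinned}), $v(\log'a)\ll v(a)$, so $\log'$ is a (GA)-logarithm. In particular, Fact \ref{an} applies to $\log$. Let $a,a'$ be positive infinite, with $\lambda=\beta(v(a))$ and $\lambda'=\beta(v(a'))$. By (\ref{pinned}) and (\ref{mono}),
\[\log'_na\leq a'\ \Longrightarrow\ \sigma^n(\lambda)\geq\lambda'\ \Longrightarrow\ \log'_{n+1}a<a'.\]
So $a$ and $a'$ are $\log'$-equivalent if and only if $\lambda\sim_\sigma\lambda'$. This condition does not involve $\log'$, and every $\lambda\in\Lambda$ is of the form $\beta(v(a))$.
\end{proof}

\section{Growth Rates.}
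We say that a field {\bf determines its growth rate} if it has a logarithm, all its logarithms are (GA)-logarithms, and they all have the same log-equivalence classes.

\begin{theorem}\label{unique}
(i) For every non-empty chain $\Theta$, there is a model of $T_{\rm an,exp}$ of logarithmic rank $\Theta$ whose underlying field determines its growth rate.
\sn
(ii) Every model of $T_{\exp}$, and every model of $T_{\rm an,exp}$, has a non-archimedean elementary extension whose underlying field determines its growth rate.
\end{theorem}
\begin{proof}
(i) Let $\Lambda$ be $\Theta\times\Z$, ordered lexicographically, and $\sigma(\theta,n):=(\theta,n+1)$. Then $\sigma$ is increasing and of rank $\Theta$. Apply Theorem \ref{model} to the standard datum.
\sn
(ii) Let $\nu>2^{\aleph_0}$ be a regular cardinal greater than the cardinality of the given model, and let $F$ be the field of surreal numbers of length $<\nu$. We use the following facts (see [D--E], and [B--K--M--M, Section 1]). The field $F$ is a model of $T_{\rm an,exp}$. It is of the form $\R((G'))_\nu$, the field of series with supports of cardinality $<\nu$. Its logarithm extends (\ref{units}), and maps the monomials onto the series with negative exponents. Its order is an $\eta_\nu$-order, so $F$ is $\nu$-saturated by o-minimality. Thus the given model embeds elementarily in $F$, and it suffices to extend $F$.

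Put $\Gamma_0:=(G')^{<0}$. For $g\in G'$, write $\log t^g=-\sum_{\gamma\in\Gamma_0}g_\gamma t^\gamma$. The map $g\mapsto\sum g_\gamma1_\gamma$ identifies $G'$ with an ordered subgroup of $\R^{\Gamma_0}$. Let $\iota_0:\Gamma_0\to\R^{\Gamma_0}$ be its restriction. The map
\[\zeta:\Gamma_0\to\Gamma_0,\qquad\zeta(\gamma):=\min\supp\iota_0(\gamma)=v(\log t^\gamma),\]
is weakly increasing and surjective, and satisfies $\zeta(\gamma)>\gamma$. Identify $\gamma$ and $\gamma'$ if $\zeta^n(\gamma)=\zeta^n(\gamma')$ for some $n$. The classes are convex; let $\beta:\Gamma_0\to\Lambda$ be the quotient map. Then $\zeta$ induces an automorphism $\sigma$ of $\Lambda$. It is increasing, since $\zeta^{n+1}(\gamma)\ne\zeta^n(\gamma)$ for all $n$. So we have a datum; let $K$ be the field of Theorem \ref{model}.

Well-ordered sets of cardinality $\leq|\Gamma_0|=|G'|$ are admissible, so $G'\subset G$ and $F\subset K$. The analytic functions of $K$ and the logarithm (\ref{logall}) extend those of $F$. By model completeness, the extension is elementary.
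\end{proof}
Nothing in Section 4 required $\sigma$ to be increasing. So we can also force all exponentials to be slow.

\begin{theorem}\label{slow}
There is a real closed field $K$, a model of $T_{\rm an}$, which has an exponential, and on which every exponential $e$, $v$-compatible or not, satisfies
\[e(x)^n<x\qquad\mbox{for all }n\in\N\mbox{ and all sufficiently large }x.\]
In particular, no exponential on $K$ satisfies the growth axioms, and $K$ is not the underlying field of a model of $T_{\exp}$.
\end{theorem}
\begin{proof}
Apply Theorem \ref{model} to the standard datum with $\Lambda=\Z$ and $\sigma(m)=m-1$. Write $e^{-1}=\varphi\circ\log$ as in (\ref{torsor}). For positive infinite $a$, the Main Lemma shows that $v(e^{-1}(a))-\tilde\varphi(0)$ is negative, with $\beta$-value $\beta(v(a))-1$. If $a$ is sufficiently large, then $\tilde\varphi(0)=O(v(a))$. Then $v(e^{-1}(a))$ is negative and $v(a)\ll v(e^{-1}(a))$. That is, $e^{-1}(a)>a^n$ for all $n$. Now put $a=e(x)$.
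\end{proof}

\section{Fields with few additive automorphisms.}
Call $\varphi\in\Aut(K,+,<)$ {\bf locally scalar} if for every convex subgroup $H\ne K$ there are a convex subgroup $H'\supsetneq H$ and $c\in K$ such that
\begin{equation}\label{loc}
\varphi(x)-cx\in\varphi(H)\qquad\mbox{for all }x\in H'.
\end{equation}
Equivalently, there is a continuous well-ordered chain of convex subgroups $H_i$, increasing from $0$ to $K$, such that $\varphi$ acts by a scalar on each $H_{i+1}/H_i$.

\begin{remark}\label{always}
Such maps exist in every ordered field. Given a chain $(H_i)$ as above, write $H_{i+1}=C_i\oplus H_i$, so that $K=\bigoplus C_i$. Choose $c_i>0$ with $c_iH_i=H_i$ and $c_iH_{i+1}=H_{i+1}$, and arbitrary $\Q$-linear maps $\ell_i:C_i\to H_i$. The linear map given on $C_i$ by $x\mapsto c_ix+\ell_i(x)$ is a locally scalar automorphism. So neither the scalars nor the error terms in (\ref{loc}) can be avoided.
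\end{remark}
A {\bf trap} is a pair $(b,b')$ of sequences $(b_n)_{n\in\N}$, $(b'_n)_{n\in\N}$ of positive elements with $b_{n+1}\ll b_n$ and $b'_{n+1}\ll b'_n$, such that the {\bf slopes} $s_n:=b'_n/b_n$ are strictly monotone, and
\begin{equation}\label{trap}
\rho_n:=\frac{b'_{n+1}+s_nb_{n+1}}{b_n}\ \ll\ s_n-s_m\qquad\mbox{for all }m\ne n.
\end{equation}

\begin{lemma}\label{findtrap}
If $\varphi\in\Aut(K,+,<)$ is not locally scalar, then $K$ contains a trap of the form $(b,\varphi(b))$.
\end{lemma}
\begin{proof}
Let $H$ be a convex subgroup for which (\ref{loc}) cannot be achieved.
\sn
{\it Step 1: for every $x>H$ there is $y>H$ with $y\ll x$.} Otherwise $H=xI_v$. The map $y\mapsto\varphi(xy)/\varphi(x)$ then induces an automorphism of the ordered additive group of the residue field which fixes $1$. It is the identity, since the residue field is archimedean. So (\ref{loc}) holds with $H'=xR_v$ and $c=\varphi(x)/x$, a contradiction.
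\sn
{\it Step 2: for $x>H$ and $c:=\varphi(x)/x$, there is $y$ with $H<y\leq x$ such that}
\[e:=\varphi(y)-cy\notin\varphi(H)\cup cH.\]
Suppose first that $cH\subset\varphi(H)$. As (\ref{loc}) fails for $H'=xR_v$, some $y\in xR_v$ has $e\notin\varphi(H)$. Then $y\notin H$, and a rational multiple of $y$ is as required. Suppose next that $\varphi(H)\subsetneq cH$. Take a positive $w\in cH\setminus\varphi(H)$, and $y:=\min(x,\varphi^{-1}(w))>H$. Then $\varphi(y)\in cH$ and $cy\notin cH$, so $e\notin cH$.
\sn
{\it Step 3.} Using Steps 1 and 2, choose $x_n>H$, with corresponding $c_n,y_n,e_n$, such that
\[x_{n+1}\ll x_n,\qquad\varphi(x_{n+1})\ll e_n,\qquad c_nx_{n+1}\ll e_n.\]
This is possible because $x_n$, $\varphi^{-1}(|e_n|)$ and $|e_n|/c_n$ are all $>H$. Put $\varepsilon_n:=|e_n|/x_n$ and $S_n:=\{x_n+qy_n\mid q\in\Q,\ 0<q\leq1\}$. The slope $\varphi(b)/b$ of $b=x_n+qy_n$ is
\[c_n+\frac{qe_n}{x_n+qy_n}=c_n+O(\varepsilon_n).\]
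The slopes of two distinct elements of $S_n$ differ by an element archimedean equivalent to $\varepsilon_n$. By the choice of $x_{n+1}$, if $b\in S_n$ has slope $s$, and $\tilde b\in S_m$ with $m>n$, then
\begin{equation}\label{tol}
\tilde b\ll b\qquad\mbox{and}\qquad(\varphi(\tilde b)+s\tilde b)/b\ll\varepsilon_n.
\end{equation}
{\it Step 4.} Say that $s,s'$ are {\bf $n$-far} if $\varepsilon_n=O(s-s')$. We select $n_0<n_1<\cdots$ and $b_k\in S_{n_k}$ such that for $k\ne l$ the slopes of $b_k$ and $b_l$ are both $n_k$-far and $n_l$-far.

At each stage, infinitely many indices $m$ remain, each with infinitely many remaining elements of $S_m$. Let $n$ be the least remaining index, and let $s,s'$ be the slopes of two remaining elements of $S_n$. Every element of $K$ is $n$-far from $s$ or from $s'$. So for one of them, say $s$, infinitely many remaining $m>n$ have infinitely many remaining elements whose slopes are $n$-far from $s$. For each such $m$, at most one element of $S_m$ has a slope which is not $m$-far from $s$. Select the element of $S_n$ with slope $s$. Keep only these indices $m$, and only those elements whose slopes are both $n$-far and $m$-far from $s$.

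By Ramsey's Theorem, a subsequence of $(b_k)$ has strictly monotone slopes. By (\ref{tol}), it satisfies (\ref{trap}) with $b'=\varphi(b)$.
\end{proof}
Let $T$ be a complete o-minimal theory extending that of real closed fields, in a countable language; see [D] for the basic facts used below. A {\bf hole} in a model $F$ is a decreasing sequence of non-empty closed bounded intervals with empty intersection in $F$. Given a sequence $b$ of positive elements with $b_{n+1}\ll b_n$, and $u\in\{0,1\}^\N$, we set
\[I_N(b,u):=\Big[\sum_{n<N}u_nb_n-2b_N\,,\ \sum_{n<N}u_nb_n+2b_N\Big].\]
These intervals form a decreasing sequence $I(b,u)$. If $u$ and $u'$ first differ at $n$, then $I_{n+1}(b,u)$ and $I_{n+1}(b,u')$ are disjoint.

\begin{lemma}\label{step}
Let $F\models T$, let $\cal J$ be a set of holes in $F$, and assume that $|F|,|{\cal J}|<2^{\aleph_0}$. Let $(b,b')$ be a trap in $F$. Then there are $u$ and an elementary extension $F'$ of $F$, of the same cardinality, such that in $F'$ all members of $\cal J$ and $I(b',u)$ are holes, while $I(b,u)$ is not.
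\end{lemma}
\begin{proof}
For all but at most $|F|$ many $u$, the sequence $I(b,u)$ is a hole in $F$. We consider only these $u$. In a sufficiently saturated elementary extension, choose $z_u\in\bigcap_NI_N(b,u)$. The model $\dcl(F,z_u)$ consists of the elements $f(z_u)$, where $f$ is an $F$-definable function. Outside finitely many points, $F$ splits into finitely many open intervals $B$ on which $f$ is monotone, and convex or concave. As $z_u\notin F$, it lies in one of them. Fix $f$ and $B$.
\sn
(a) {\it For $J=(J_N)\in\cal J$, at most one $u$ satisfies $z_u\in B$ and $f(z_u)\in\bigcap J_N$.} If $u\neq u'$ both did, we could take $x\in F$ between $z_u$ and $z_{u'}$. By monotonicity $f(x)\in F$ would lie in all $J_N$.
\sn
(b) {\it The set $X$ of all $u$ with $z_u\in B$ and $f(z_u)\in\bigcap I_N(b',u)$ is countable.} If $u,u'\in X$ first differ at $n$, then
\begin{equation}\label{chord}
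\frac{f(z_u)-f(z_{u'})}{z_u-z_{u'}}=\frac{b'_n+O(b'_{n+1})}{b_n+O(b_{n+1})}=s_n+O(\rho_n).
\end{equation}
Suppose that $X$ is uncountable. Then it has a non-empty subset without isolated points in $\{0,1\}^\N$. So we find $u,u'\in X$ which first differ at some $n$, and $\tilde u,\tilde u'\in X$ which first differ from $u,u'$ at some $m,m'>n$ respectively. The points $z_u,z_{\tilde u}$ lie in $I_{n+1}(b,u)$, and $z_{u'},z_{\tilde u'}$ lie in the disjoint interval $I_{n+1}(b,u')$. Consider the three chords of $f$ between consecutive ones of these four points. By (\ref{chord}), the middle chord has slope $s_n+O(\rho_n)$. The outer ones have slopes $s_m+O(\rho_m)$ and $s_{m'}+O(\rho_{m'})$. By (\ref{trap}) and the monotonicity of $(s_n)$, the middle slope is strictly smaller than both outer slopes, or strictly greater than both. This is impossible for a convex or concave function.
\sn
There are at most $|F|$ pairs $(f,B)$. So fewer than $2^{\aleph_0}$ sequences $u$ occur in (a) or (b). Take any other $u$, and $F':=\dcl(F,z_u)$.
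\end{proof}

\begin{theorem}\label{scalar}
Every model of $T$ of cardinality $<2^{\aleph_0}$ has a non-archimedean elementary extension $K$ of cardinality $\leq2^{\aleph_0}$ such that every automorphism of $(K,+,<)$ is locally scalar.
\end{theorem}
\begin{proof}
We may assume that the given model $F_0$ is non-archimedean. We build a continuous elementary chain $(F_\alpha)_{\alpha<2^{\aleph_0}}$ with $|F_\alpha|\leq|F_0|+|\alpha|$, on subsets of a fixed set of cardinality $2^{\aleph_0}$. Along with it we build increasing sets ${\cal J}_\alpha$ of at most $|\alpha|$ holes in $F_\alpha$. List all pairs of sequences from the fixed set in length $2^{\aleph_0}$, each of them cofinally often.

If the $\alpha$-th pair $(b,b')$ is a trap in $F_\alpha$, let $F_{\alpha+1}$ and $u$ be given by Lemma \ref{step}, and add $I(b',u)$ to ${\cal J}_\alpha$. Otherwise do nothing. At limits take unions; holes remain holes there. Let $K:=\bigcup F_\alpha$.

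As $2^{\aleph_0}$ has uncountable cofinality, every trap $(b,b')$ in $K$ lies in some $F_\alpha$, and has been treated. So for some $u$, the sequence $I(b',u)$ is a hole in $K$ and $I(b,u)$ is not. This excludes $b'=\varphi(b)$ with $\varphi\in\Aut(K,+,<)$, because then $\varphi(I_N(b,u))=I_N(b',u)$ for all $N$. Now apply Lemma \ref{findtrap}.
\end{proof}

\section{Value groups without the lifting property.}
An ordered abelian group has the {\bf lifting property} if every automorphism of its chain of archimedean classes is induced by an automorphism of the ordered group. Countable value groups of exponential fields have this property ([K], [Kr]).

\begin{lemma}\label{small}
If $\varphi$ is locally scalar and $\varphi(R_v)=R_v$, then $\tilde\varphi(g)-g\ll g$ for all $g\in G^{<0}$.
\end{lemma}
\begin{proof}
Let $H$ be the set of all $x\in K$ such that the assertion holds for every $g$ with $v(x)\leq g<0$. This is a convex subgroup containing $R_v$. Suppose that $H\ne K$, and take $H'$ and $c$ as in (\ref{loc}). For $x\in H'\setminus H$ we have $\varphi(x)\notin\varphi(H)$, and so $v(\varphi(x))=v(cx)$. Thus $\tilde\varphi$ agrees with the translation by $v(c)$ on $v(H'\setminus H)$. The set $V:=v(H\setminus\{0\})$ consists of all elements of $G$ above $v(H'\setminus H)$. Hence $\tilde\varphi(V)=V+v(c)$.

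Fix $g\in v(H'\setminus H)$, and let $\Delta:=\{h\in G\mid h\ll g\}$. The map $\tilde\varphi$ preserves $G^{\geq0}$, and moves the negative elements of $V$ only by elements of $\Delta$. Therefore
\[V+\Delta=\tilde\varphi(V)+\Delta=V+\Delta+v(c).\]
This set contains $0$, and so all integer multiples of $v(c)$. As it is bounded below by $2g$, we get $\tilde\varphi(g)-g=v(c)\ll g$. It follows that $H'\subset H$, a contradiction.
\end{proof}

\begin{theorem}\label{all}
Every model of $T_{\exp}$ of cardinality $<2^{\aleph_0}$ has a non-archimedean elementary extension $(K,\exp)$ with the following properties.
\sn
(i) The exponentials on $K$, $v$-compatible or not, are precisely the maps $\exp\circ\,\varphi$ with $\varphi$ locally scalar. They are pairwise non-isomorphic.
\sn
(ii) Every logarithm $\log'$ on $K$ satisfies
\[(\log a)^{1-1/n}<\log'a<(\log a)^{1+1/n}\]
for all positive infinite $a$ and all $n\geq1$.
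\sn
(iii) The value group of $K$ does not have the lifting property.
\end{theorem}
\begin{proof}
Take $K$ from Theorem \ref{scalar}.
\sn
(i) The first assertion follows from (\ref{torsor}). For the second, we show that the field $K$ has no automorphism $\psi\neq{\rm id}$. By (\ref{loc}) with $H=0$, we have $\psi(x)=cx$ on a convex subgroup $H'\ne0$. Comparing $\psi(x^2)$ with $\psi(x)^2$ for small $x$ gives $c=1$. Every element of $K$ is a quotient of elements of $H'$, so $\psi={\rm id}$.
\sn
(ii) By (\ref{torsor}) and Lemma \ref{small}, $v(\log'a)-v(\log a)\ll v(\log a)$.
\sn
(iii) The map $x\mapsto-v(\exp x)$ induces an isomorphism of ordered groups $K/R_v\simeq G$. The archimedean classes of $K/R_v$ correspond to the elements of $G^{<0}$. So we may identify the chain of archimedean classes of $G$ with $G^{<0}$.

After choosing a complement to $R_v$, any automorphism of $G\simeq K/R_v$ comes from some $\varphi\in\Aut(K,+,<)$ with $\varphi(R_v)=R_v$. It then acts on the archimedean classes as $\tilde\varphi$. By Lemma \ref{small}, an automorphism $\tau$ of the chain $G^{<0}$ can therefore lift only if $\tau(g)-g\ll g$ for all $g$.

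It remains to find a $\tau$ which violates this. Let $c$ be positive infinite, and let $H$ be the convex hull of $\Z[c]$. Then $R_v\subset H=cH$, and $\exp c\notin H$. By Remark \ref{always}, some automorphism of $(K,+,<)$ is the identity on $H$ and the multiplication by $c$ on $K/H$. It induces an automorphism $\eta$ of $G\simeq K/R_v$ with $g\ll\eta(g)$ for every $g$ outside the image of $H$. Take for $\tau$ the restriction of $\eta$ to $G^{<0}$.
\end{proof}

\section{A field with exactly two exponentials.}
The field of Theorem \ref{all} determines the growth of its exponentials, but these are pairwise non-isomorphic. To obtain few isomorphism types we need many field automorphisms instead. A saturated real closed field carries only one model of $T_{\exp}$ up to isomorphism, since every o-minimal expansion of it in a countable language is saturated. The number two also occurs.

\begin{theorem}\label{two}
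Let $\kappa=\kappa^{<\kappa}$ be uncountable. There is a real closed field of cardinality $\kappa$ which has, up to isomorphism, exactly two expansions to a model of $T_{\exp}$.
\end{theorem}
\begin{proof}
Call a non-archimedean ordered field of cardinality $\kappa$ {\bf almost saturated} if it has countable cofinality and satisfies the following condition. Whenever $X<Y$ are non-empty subsets of cardinality $<\kappa$, where $X$ has no maximum and $Y$ has no minimum, some element lies between $X$ and $Y$. Let $T$ be as in Section 7.
\sn
(a) {\it Every countable non-archimedean model of $T$ is cofinal in an almost saturated elementary extension.} Let $z$ realize a cut of a model $M$ whose sides are non-empty, with no maximum on the left and no minimum on the right. Then $M$ is cofinal in $\dcl(M,z)$. Otherwise, by exchange, $z=f(w)$ for some $w>M$ and some $M$-definable $f$. As $f$ has a limit at $+\infty$ in $M\cup\{\pm\infty\}$, this contradicts the choice of the cut. Since $\kappa^{<\kappa}=\kappa$, an elementary chain of $\kappa$ such extensions fills all the required cuts.
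\sn
(b) {\it Almost saturated models $M,M'$ of $T$ with isomorphic countable cofinal elementary submodels are isomorphic.} We go back and forth between cofinal elementary submodels $A,A'$ of cardinality $<\kappa$. Let $x\in M\setminus A$. As $A$ is cofinal, $x$ is neither infinite over $A$ nor infinitesimally close to an element of $A$. So the corresponding cut of $A'$ is realized in $M'$. By o-minimality, the isomorphism $A\simeq A'$ extends to $\dcl(A,x)$.
\sn
Now consider the following models of $T_{\exp}$. Let $A_1:=\dcl(x)$, with $x$ positive infinite. Let $A_2:=\dcl(x_0,x_1,\ldots)$, with $x_0$ positive infinite and $x_{n+1}>\dcl(x_0,\ldots,x_n)$. By o-minimality, both are unique up to isomorphism. In every model of $T_{\exp}$, each unary function definable with parameters is eventually bounded by an iterate of $\exp$ [D--Mi, 5.5 and C.4]. Hence the iterated exponentials of $x$ are cofinal in $A_1$, and those of $x_n$ are cofinal in $\dcl(x_0,\ldots,x_n)$.

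It follows that a non-archimedean model of countable cofinality has a cofinal copy of $A_1$ if the iterated exponentials of one of its elements are cofinal, and a cofinal copy of $A_2$ otherwise. It cannot have both. By (a) and (b), $T_{\exp}$ has exactly two almost saturated models $M_1$ and $M_2$, up to isomorphism.

Each $M_i$ has a cofinal sequence of positive infinite elements $y_n$ with $y_{n+1}>y_n^k$ for all $k$. The real closure of $\Q(y_0,y_1,\ldots)$ is the same in both cases, up to isomorphism. By (b) for the theory of real closed fields, $M_1$ and $M_2$ are isomorphic as fields. Every expansion of this field to a model of $T_{\exp}$ is almost saturated, and so is isomorphic to $M_1$ or to $M_2$.
\end{proof}

\bigskip\noindent{\bf References}
{\small
\begin{list}{}{\setlength{\labelwidth}{7.5em}\setlength{\labelsep}{0em}\setlength{\leftmargin}{7.5em}\setlength{\itemsep}{0pt}}
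\newcommand{\lit}[1]{\item[{#1}\hfill]}
\lit{[B--F]} Berarducci, A.\ -- Freni, P.: {\it On the value group of the transseries}, arXiv:2101.04002
\lit{[B--K--M--M]} Berarducci, A.\ -- Kuhlmann, S.\ -- Mantova, V.\ -- Matusinski, M.: {\it Exponential fields and Conway's omega-map}, arXiv:1810.03029
\lit{[C]} Corner, A.\ L.\ S.: {\it Every countable reduced torsion-free ring is an endomorphism ring}, Proc.\ London Math.\ Soc.\ {\bf 13} (1963), 687--710
\lit{[D]} van den Dries, L.: {\it Tame topology and o-minimal structures}, Cambridge University Press (1998)
\lit{[D--E]} van den Dries, L.\ -- Ehrlich, P.: {\it Fields of surreal numbers and exponentiation}, Fund.\ Math.\ {\bf 167} (2001), 173--188; erratum, {\bf 168} (2001), 295--297
\lit{[D--M--M]} van den Dries, L.\ -- Macintyre, A.\ -- Marker, D.: {\it The elementary theory of restricted analytic fields with exponentiation}, Annals Math.\ {\bf 140} (1994), 183--205
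\lit{[D--Mi]} van den Dries, L.\ -- Miller, C.: {\it Geometric categories and o-minimal structures}, Duke Math.\ J.\ {\bf 84} (1996), 497--540
\lit{[K]} Kuhlmann, S.: {\it Ordered Exponential Fields}, Fields Institute Monographs {\bf 12}, AMS (2000)
\lit{[K--K]} Kuhlmann, F.-V.\ -- Kuhlmann, S.: {\it The exponential rank of nonarchimedean exponential fields}, arXiv:math/9708212
\lit{[K--K--S]} Kuhlmann, F.-V.\ -- Kuhlmann, S.\ -- Shelah, S.: {\it Exponentiation in power series fields}, Proc.\ Amer.\ Math.\ Soc.\ {\bf 125} (1997), 3177--3183
\lit{[K--S]} Kuhlmann, S.\ -- Shelah, S.: {\it $\kappa$-bounded exponential-logarithmic power series fields}, Annals Pure Appl.\ Logic {\bf 136} (2005), 284--296
\lit{[K--Se]} Kuhlmann, S.\ -- Serra, M.: {\it Automorphisms of valued Hahn groups}, arXiv:2302.06290
\lit{[Kr]} Krapp, L.\ S.: {\it Value groups and residue fields of models of real exponentiation}, arXiv:1803.03153
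\lit{[M]} Marker, D.: {\it Omitting types in o-minimal theories}, J.\ Symbolic Logic {\bf 51} (1986), 63--74
\lit{[M--S]} Marker, D.\ -- Steinhorn, C.: {\it Rigid real closed fields}, arXiv:2407.00542
\lit{[R]} Rayner, F.\ J.: {\it An algebraically closed field}, Glasgow Math.\ J.\ {\bf 9} (1968), 146--151
\lit{[S]} Shelah, S.: {\it Models with second order properties IV. A general method and eliminating diamonds}, Annals Pure Appl.\ Logic {\bf 25} (1983), 183--212
\lit{[W]} Wilkie, A.\ J.: {\it Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J.\ Amer.\ Math.\ Soc.\ {\bf 9} (1996), 1051--1094
\end{list}}
\end{document}
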